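# Physical wavelets in homogeneous media: Smallest real sources for complex events

Claude

*Autonomous unpublished manuscript*

## 1 Overview

Moving a point source to the complex event $(iy,iu)$ turns its spherical wave into a pulsed beam. For the wave equation in three space dimensions, with $u>a=|y|$, Kaiser [K03] computed a real distribution that radiates this beam. It is supported on the disk of radius $a$ orthogonal to $y$, and for $\omega>0$ its Fourier transform is

$$
e^{-\omega u}\Big\{\cos\gamma a+\frac l\gamma\,\sin\gamma a\Big\},\qquad l=k\cdot y/a,\quad \gamma^2=k^2-l^2-\omega^2. \tag{1}
$$

The derivation uses spheroidal coordinates and so depends on the symmetry of the vacuum. This leaves three questions. (a) In a general medium, which complex events have a real source of bounded extent? (b) How small can that source be? (c) When is it flat, and when is there a formula like (1)?

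I treat every hyperbolic system with constant coefficients and nonvanishing speeds, in every dimension $n\ge2$. Mass, damping, anisotropy and multiple characteristics are allowed.

- A source exists if and only if $u\ge\sigma(y)$, where $\sigma$ is the support function of the slowness surface.
- The convex supports of sources have a sharp lower limit $K(y,u)$, which is computed from the complex plane waves of the medium.
- Every flat source can be written by one interpolation formula. It contains (1) and extends it to all masses and dimensions.
- $K(y,u)$ is flat for an open set of $y$ exactly when the slowness surface is a generalized cyclide. It is then always an elliptical disk.
- For Maxwell's equations in any crystal, biaxial ones included, $K(y,u)$ is the convex hull of two elliptical disks, and the source is a matrix exponential.

## 2 Complex events and real sources

### 2.1 Earlier work

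Complex-source beams go back to Deschamps [D71], and their realization by real sources was studied in [HLK00]. Kaiser computed the static sources in all dimensions $n\geq 3$ in [K00], and constructed spheroidal and shell antennas in [K04a, K04b]. Tagirdzhanov, Blagovestchenskii and Kiselev described the sources of the Helmholtz equation for general branch cuts in three and two dimensions [TBK14, T13]. All of these works concern isotropic media. A computation for massive fields is anticipated, but not made, in [K03].

Three other lines of work are close to this one. Kusiak and Sylvester [KS03] showed that a Helmholtz far field has a smallest convex carrier. Kiselman [Ki69] determined how far solutions of an elliptic equation continue from a real convex domain into complex space. That problem is dual to ours at one fixed frequency, and the zero-frequency part of (6) below is implicit in it. Finally, Theorem 1 is a version, uniform in the frequency, of the fundamental principle of Ehrenpreis [E70], proved by Hörmander's $\bar\partial$ method. It is the tool here. To my knowledge, Theorems 2, 4 and 5 are new.

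### 2.2 Spacetime and Fourier notation

Let $n\ge2$, $0\ne y\in\mathbb R^n$ and $u\in\mathbb R$. The Fourier kernel is $e^{-i(k\cdot x-\omega t)}$. Wave vectors are complex, $k=\xi+i\eta$, and the dot product is bilinear. The support function of a compact set $K$ is $H_K(\eta)=\max_{x\in K}x\cdot\eta$.

A *medium* is a square matrix $L(k,\omega)$ of polynomials with $\det L\not\equiv0$. Its field equation is $L(D,i\partial_t)\psi=S$, where $D=-i\nabla$. Write

$$
\det L=b(\omega)P(k,\omega), \tag{2}
$$

where $b$ contains all factors independent of $k$. Let $m$ be the degree of $P$ and $P_m$ its principal part, and put

$$
Z(P)=\{(k,\omega)\in\mathbb C^n\times[0,\infty):P(k,\omega)=0\}.
$$

We call the medium *propagative* if $m\geq 1$ and the following hold.

- $P$ is hyperbolic: $P_m(0,1)=1$, and the roots $\omega$ of $P(\xi,\omega)$ have uniformly bounded imaginary parts for $\xi\in\mathbb R^n$.
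- No speed vanishes: $P_m(\xi,0)\ne0$ for real $\xi\ne0$.

Examples are the wave, Klein–Gordon and Dirac equations, anisotropic elasticity and crystal optics.

In a propagative medium, $P_m$ is real, and the roots of $P_m(\xi,\cdot)$ are real and nonzero for $\xi\neq0$. Since $\mathbb R^n\setminus 0$ is connected and $\xi\to-\xi$ reverses the roots, $m=2r$ and exactly $r$ of them are positive. We denote these by $\lambda_1(\xi)\le\dots\le\lambda_r(\xi)$. The *slowness surface* and its support function are

$$
\Sigma=\{\xi\in\mathbb R^n:P_m(\xi,1)=0\},\qquad \sigma(y)=\max_{\xi\in\Sigma}\xi\cdot y>0. \tag{3}
$$

For a positive definite matrix $Q$, define the elliptical disk

$$
\mathcal D_Q(y)=\{x:\ x\cdot Q^{-1}y=0,\ \ x\cdot Q^{-1}x\le y\cdot Q^{-1}y\}. \tag{4}
$$

Its support function is $h_Q(\eta)=|Q^{1/2}\eta\wedge Q^{-1/2}y|$, where $|p\wedge q|$ is the area of the parallelogram spanned by $p$ and $q$. Kaiser's disk is $\mathcal D_I(y)$.

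### 2.3 Sources and carriers

The formal transform of $\delta(x-iy)\delta(t-iu)$ is

$$
F(k,\omega)=e^{k\cdot y-\omega u},\qquad \phi(k,\omega)=\log|F|=\xi\cdot y-\omega u .
$$

As in [K03] for $u>0$, we keep the positive frequencies. A driving signal only multiplies everything by its spectrum.

**Definition.** A compact set $K\subset\mathbb R^n$ *carries a source* for $(iy,iu)$ if there are matrix distributions $S_\omega$, $\omega>0$, supported in $K$, whose transforms $\hat S(k,\omega)$ are measurable in $\omega$ and satisfy:

- **(S1)** $\|\hat S(k,\omega)\|\le C(1+|k|+\omega)^Ne^{H_K(\eta)}$ for some $C,N$.
- **(S2)** For almost every $\omega$, $\ \hat S-FI=LU$ with $U$ entire in $k$.

By (S1), $S=\int_0^\infty e^{-i\omega t}S_\omega\,d\omega/2\pi$ is a tempered distribution supported in $K\times\mathbb R$. Condition (S2) says that it radiates the right field.

**Proposition 1 (Sources radiate the beam).** *Let the medium be propagative and $b(\omega)\ne0$. Let $g$ be any fundamental solution of $P(D,\omega)$, for instance the outgoing one, and let $G=b(\omega)^{-1}\operatorname{adj}L(D,\omega)\,g$. A compactly supported $S_\omega$ satisfies (S2) at this frequency if and only if*

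$$
G*S_\omega(x)=e^{-\omega u}\,G(x-iy)\quad\text{for all large }|x|.
$$

## 3 Main results on sources

All proofs are given in the Appendix.

**Theorem 1 (Existence criterion).** *In any medium, a compact convex set $K$ carries a source if and only if there are $C,N$ such that*

$$
e^{\phi(k,\omega)}\le C(1+|k|+\omega)^Ne^{H_K(\eta)}\quad\text{on } Z(P). \tag{5}
$$

**Theorem 2 (Sharp threshold and smallest source).** *Let the medium be propagative.*

*(i) Some compact set carries a source if and only if $u\ge\sigma(y)$.*

*(ii) For $u\ge\sigma(y)$, the function*

$$
\boxed{\ h(\eta)=\sup\{\xi\cdot y-\omega u:\ \ \xi\in\mathbb R^n,\ \omega\ge0,\ P_m(\xi+i\eta,\omega)=0\}\ } \tag{6}
$$

*is the support function of a compact convex set $K(y,u)=-K(y,u)$.*

*(iii) The convex hull of every carrier contains $K(y,u)$, and every compact neighborhood of $K(y,u)$ is a carrier. If $P$ is homogeneous, $K(y,u)$ itself is a carrier.*

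**Theorem 3 (Flat sources).** *Let the medium be propagative, and suppose that a compact convex subset $K$ of a hyperplane $\nu^\perp$ carries a source. Then $K$ carries the source $e^{-\omega u}\,\Omega I$, where*

$$
\boxed{\ \Omega(k,\omega)=\frac1{2\pi i}\oint\frac{P(k+s\nu,\omega)-P(k,\omega)}{s\,P(k+s\nu,\omega)}\;e^{(k+s\nu)\cdot y}\,ds\ } \tag{7}
$$

*and the contour encloses all poles. For scalar $L$, this is the only source in $\nu^\perp$ whose normal derivatives have order less than $m$.*

**Corollary 1 (All masses and dimensions).** *Let $L=k^2+m_0^2-\omega^2$ with $m_0\ge0$. A source exists if and only if $u\ge a$. In that case, (1) with $\gamma^2=k^2-l^2+m_0^2-\omega^2$ is a source carried by $\mathcal D_I(y)$, and the convex hull of every carrier contains this disk.*

**Theorem 4 (Media with disk sources).** *For a propagative medium the following are equivalent.*

*(A) For each $y$ in some nonempty open set, there is $u\ge\sigma(y)$ such that $K(y,u)$ has empty interior.*

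*(B) For some positive definite $Q$, the polynomial $P_m$ is a form of degree $m/2$ in*

$$
k\cdot Qk,\quad \omega k_1,\ \dots,\ \omega k_n,\quad\omega^2 .
$$

*(C) For some positive definite $Q$, $\ K(y,u)=\mathcal D_Q(y)$ for all $y\ne0$ and all $u\ge\sigma(y)$.*

For $m=4$ and $Q=I$, condition (B) says that $\Sigma$ is a Darboux cyclide. The surfaces of higher degree are called entirely spherical [GJ20].

## 4 Interpretation and discussion of results

- ***Why (1) is simple.*** Kaiser observed that the braces in (1) equal $e^{al}$ at the two roots $l=\pm i\gamma$ of the dispersion relation. They are also linear in $l$, and these two facts determine them. Formula (7) is the same interpolation at $m$ roots.

- ***Shell sources.*** By Proposition 1 and ellipticity, each frequency component $W_\omega$ of the beam continues analytically to the whole complement of $K(y,u)$. Let $\chi$ be smooth, zero near $K(y,u)$ and one near infinity. Then $L(D,\omega)(\chi W_\omega)$ is a smooth source for that component. The shell construction of [K04b] thus works in every propagative medium, on any shell around $K(y,u)$.

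- ***Short pulses can need thicker sources.*** Let
$$P=(k^2-\omega^2)(k^2-4\omega^2)+\delta\,\omega k_1^3$$
with $\delta\neq0$ real and small. This medium is propagative and violates (B). Hence for a dense set of $y$, the set $K(y,u)$ is solid for every $u\geq\sigma(y)$. But as $u\to\infty$, inequality (14) below forces $\omega\to0$ in (6), so $K(y,u)$ decreases to the disk $\mathcal D_I(y)$.

- ***The neighborhood in Theorem 2(iii) is needed.*** Let $P=(k^2-\omega^2)(k^2-4\omega^2)+k_1^3$ and $y=e_n$. The principal part is strictly hyperbolic, so the medium is propagative, and $K(y,u)=\mathcal D_I(y)$. At $\omega=0$ there are zeros $k=se_1+le_n$ with $l=is+\tfrac12\sqrt s+O(1)$ as $s\to\infty$. These violate (5) for the disk.

- ***The hypothesis on speeds is needed.*** For $L=\omega-k_1$, multiplication of $\hat S$ by $e^{is(\omega-k_1)}$ translates a source along the $x_1$ axis and preserves (S2). So there is no smallest carrier. Theorem 1 still decides existence in such media.

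## 5 Electromagnetic wavelets in crystals

Let $n=3$, and let the permittivity $\varepsilon$ and permeability $\mu$ be arbitrary real positive definite matrices. Write $[v]$ for the matrix of $w\mapsto v\times w$. Maxwell's equations with polarization densities are

$$
L\begin{pmatrix}\mathbf E\\ \mathbf H\end{pmatrix}=\omega\begin{pmatrix}\mathbf P_e\\ \mathbf P_m\end{pmatrix},\qquad
L=\begin{pmatrix}-\omega\varepsilon&-[k]\\ [k]&-\omega\mu\end{pmatrix}=L^T. \tag{8}
$$

Here $b$ is a multiple of $\omega^2$ and $P$ is Fresnel's quartic, for which $P(k,0)$ is a nonzero multiple of $(k\cdot\varepsilon k)(k\cdot\mu k)$. The system is symmetric hyperbolic, so the medium is propagative. For a biaxial crystal $P$ does not factor, and no single complex distance describes the field. Nevertheless the source has a closed form.

**Theorem 5 (Crystal sources).** *For the medium (8), $\sigma(y)^2$ is the largest eigenvalue of $-[y]\mu[y]\varepsilon$. For every $u\ge\sigma(y)$,*

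$$
\boxed{\ K(y,u)=\operatorname{conv}\big(\mathcal D_\varepsilon(y)\cup\mathcal D_\mu(y)\big),\ } \tag{9}
$$

*and this set carries the source*

$$
\boxed{\ \hat S=e^{-\omega u}\exp\begin{pmatrix}yk^T-\varepsilon ky^T\varepsilon^{-1}&-\omega\,\varepsilon[y]\\ \omega\,\mu[y]&yk^T-\mu ky^T\mu^{-1}\end{pmatrix}.\ } \tag{10}
$$

***Remarks***

- Applied to a pair of dipole moments $(\mathbf p_e,\mathbf p_m)$, the matrix (10) gives the real polarization densities that imitate those dipoles placed at $(iy,iu)$.
- The set (9) is flat exactly when $\varepsilon^{-1}y$ is parallel to $\mu^{-1}y$. For $\mu=I$, this means that $y$ lies along a principal axis.
- For real $k$, the proof gives $\|\hat S\|\le Ce^{-\omega(u-\sigma(y))}$. Unlike (1), this is bounded in $k$, so convolution with the source preserves square integrability.
- In vacuum, the exponent acts on $\mathbf p_e\pm i\mathbf p_m$ as the cross product with $k\times y\pm i\omega y$. The square of this vector is $\gamma^2a^2$. Thus the angle $\gamma a$ in (1) is the angle of a complex rotation.

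## 6 Appendix: proofs of the source theorems

Constants $C,c>0$ may change from line to line. We begin with two lemmas.

**Lemma 1.** *If a polynomial $p$ of degree at most $m$ has no zero at distance less than $d$ from $z$, then*

$$
|p(z+w)|\le(1+|w|/d)^m|p(z)|\quad\text{for all complex } w. \tag{11}
$$

*Proof.* Write $p(z+sw)=p(z)\prod(1-s/s_j)$, where $|s_j|\ge d/|w|$, and put $s=1$. ∎

**Lemma 2.** *Let $P$ be homogeneous and hyperbolic, and let $\zeta=(\xi,\omega)$ be real.*

*(a) If $\omega$ is a root of $P(\xi,\cdot)$ of multiplicity $q$, then $P$ vanishes to order at least $q$ at $\zeta$.*

*(b) If $\eta$ is real and $P(\xi+i\eta,\omega)=0$, then some root $\lambda$ of $P(\xi,\cdot)$ satisfies $|\omega-\lambda|\le C|\eta|$, with $C$ depending only on $P$.*

*Proof.* By Gårding's theorem [G59], $P(\zeta'+i\theta)\ne0$ for all real $\zeta'$ and all $\theta$ in a real neighborhood of $e_0=(0,1)$. So for $s>0$, the ball of radius $cs$ about $\zeta+ise_0$ contains no zeros. By (11),

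$$
|P(\zeta+w)|\le C|P(\zeta+ise_0)|\le C\prod_\lambda(|\omega-\lambda|+s)\qquad(|w|\le s),
$$

where the product is over the roots of $P(\xi,\cdot)$. This proves (a).

For (b), let $s=\min|\omega-\lambda|$. We may assume $s>|\eta|$. Then $|P(\zeta+w)|\le C|P(\zeta)|$ for $|w|\le s$, and Schwarz's lemma gives

$$
0<|P(\zeta)|=|P(\xi+i\eta,\omega)-P(\zeta)|\le C|P(\zeta)|\,|\eta|/s .\qquad\blacksquare
$$

We also need two elementary inequalities. In a propagative medium, comparing $P(k,\omega)$ with $P_m(\xi,0)$ gives

$$
|k|\le C_0(1+|\eta|+\omega)\quad\text{on } Z(P)\cup Z(P_m). \tag{12}
$$

Next, if $k^2$ is real and $k^2\le s^2$ with $s\ge0$, then $\xi\perp\eta$ and $|\xi|\le|\eta|+s$. Therefore

$$
\xi\cdot y\le s|y|+|\eta\wedge y|. \tag{13}
$$

For given $\eta$, equality is attained with $k^2=s=0$.

### Proof of Theorem 1

*Necessity.* Let (S2) hold at $\omega$, and let $P(k,\omega)=0$. Choose a row vector $v\ne0$ with $vL(k,\omega)=0$. Then $v\hat S=Fv$, so $|F|\le\|\hat S\|$, and (S1) gives (5) for almost all $\omega$. Since $P(\cdot,\omega)$ never vanishes identically, Hurwitz's theorem shows that these zeros are dense in $Z(P)$.

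*Sufficiency.* Fix $\omega>0$. Put $p=P(\cdot,\omega)$, and let $d(k)$ be the distance to the zeros of $p$. Convolve the indicator of $\{d\le\frac12\}$ with a fixed mollifier supported in the ball of radius $\frac14$. The result $\chi$ equals $1$ where $d\le\frac14$, vanishes where $d\ge1$, and has a uniformly bounded gradient.

Since $\phi$ and $H_K$ are Lipschitz, (5) holds with a larger $C$ wherever $d\le1$. The coefficients of $p$ are polynomials in $\omega$ without a common zero, so $\max_{|z|\le1}|p(z)|\ge c$ uniformly in $\omega$. By (11), $|p(k)|\ge c(1+|k|)^{-m}$ wherever $d\ge\frac14$. Hence the smooth $\bar\partial$-closed form $f=F\,\bar\partial\chi/p$ satisfies

$$
|f|\le C(1+\omega)^N(1+|k|)^{N+m}e^{H_K(\eta)} .
$$

The weight $\Phi=2H_K(\eta)+(N+m+n+1)\log(1+|k|^2)$ is plurisubharmonic. By Hörmander's theorem [H90, Theorem 4.4.2], there is a solution of $\bar\partial v=f$ with

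$$
\int|v|^2e^{-\Phi}(1+|k|^2)^{-2}\le\int|f|^2e^{-\Phi}\le C(1+\omega)^{2N}.
$$

Take the solution of least norm. It is the image of $f$ under a bounded linear operator independent of $\omega$, so it is measurable in $\omega$.

The function $T=\chi F-pv$ is entire. The mean value inequality on unit balls gives (S1) for $T$, with a larger $N$. By the Paley–Wiener–Schwartz theorem, $T$ is the transform of a distribution supported in $K$. The quotient

$$
(T-F)/p=(\chi-1)F/p-v
$$

is also $\bar\partial$-closed, hence entire. Since $L^{-1}=\operatorname{adj}L/(bp)$, the matrix $\hat S=TI$ satisfies (S2) whenever $b(\omega)\ne0$. ∎

### Proof of Proposition 1

A solution of an elliptic equation with constant coefficients in a real ball of radius $R$ extends holomorphically to the concentric complex ball of radius $cR$ [Ki69]. So $G$ is holomorphic in a complex ball of radius $c|x|$ about each real $x\neq0$.

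Assume (S2). Then $bPU=(\operatorname{adj}L)(\hat S-FI)$ has exponential type. An entire quotient of such a function by a polynomial has exponential type [H83, §7.3], so $U$ does too. For large $|x|$, Taylor's formula gives

$$
G*S_\omega(x)-e^{-\omega u}G(x-iy)=G\,(\hat S-FI)(D)=G\,L(D,\omega)\,U(D),
$$

with the derivatives acting on $G$. The series converge absolutely by Cauchy's inequalities. The right side vanishes because $G\,L(D,\omega)=P(D,\omega)g\,I=0$ near $x$.

Conversely, assume the identity for the field. By (12), inequality (5) holds at this one frequency when $K$ is a large ball. The preceding proof gives a compactly supported $S'_\omega$ satisfying (S2). Then $V=G*(S_\omega-S'_\omega)$ has compact support and $S_\omega-S'_\omega=L(D,\omega)V$. So $S_\omega$ also satisfies (S2). ∎

### Proof of Theorem 2

**Step 1: necessity.** Let $K$ be a carrier. Its convex hull is also a carrier, so (5) holds. Fix $(k,\omega)\in Z(P_m)$. As $s\to\infty$, the polynomials $s^{-m}P(s\,\cdot,s\omega)$ converge to $P_m(\cdot,\omega)\not\equiv0$. By Hurwitz's theorem they have zeros $k_s\to k$. Apply (5) at $(sk_s,s\omega)$, take logarithms and divide by $s$. In the limit, $\phi(k,\omega)\le H_K(\eta)$.

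Thus $h\le H_K$. Taking $\eta=0$ and $\omega=1$ gives $u\ge\sigma(y)$. We assume this inequality from now on.

**Step 2: $h$ is finite.** Let $(k,\omega)\in Z(P_m)$, and take $\lambda$ from Lemma 2(b). If $\lambda>0$, then $\xi/\lambda\in\Sigma$ and $\xi\cdot y\le\sigma(y)\lambda$. If $\lambda\le0$, then $|\lambda|\le C|\eta|$, and so $|\xi|\le C|\eta|$ because no speed vanishes. In both cases,

$$
\xi\cdot y\le\sigma(y)\,\omega+C|\eta|. \tag{14}
$$

Hence $h(\eta)\le C|\eta|$ and $h(0)=0$.

For $\eta\neq0$, choose a real $v$ independent of $\eta$. The polynomial $P_m(v+l\eta,0)$ has a nonreal root $l$. Then $k=(v+l\eta)/\operatorname{Im}l$ and $-\bar k$ are zeros of $P_m(\cdot,0)$ with imaginary part $\eta$ and opposite real parts. So $h\ge0$. Also, $h$ is positively homogeneous, and it is even because $P_m$ is real.

**Step 3: $h$ is subadditive.** For parallel vectors this follows from Step 2. Let $\eta_1,\eta_2$ be independent, and let $(\xi+i\eta_1+i\eta_2,\omega)\in Z(P_m)$. Put $k(w)=\xi+w_1\eta_1+w_2\eta_2$ and

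$$
X=\{w\in\mathbb C^2:\ P_m(k(w),\omega)=0,\ \ \operatorname{Im}w_1\ge0,\ \operatorname{Im}w_2\ge0\}.
$$

This is a closed part of an algebraic curve, and it contains $(i,i)$. The function

$$
\Psi(w)=\phi(k(w),\omega)-h(\eta_1)\operatorname{Im}w_1-h(\eta_2)\operatorname{Im}w_2
$$

is pluriharmonic and has linear growth. By the definition of $h$, we have $\Psi\le0$ at the points of $X$ where $\operatorname{Im}w_1=0$ or $\operatorname{Im}w_2=0$.

Let $z=1-i(w_1+w_2)$. By (12), $\operatorname{Re}z\ge c(1+|w|)$ on $X$. So $|\arg z|$ stays away from $\pi/2$, and for small $\delta>0$,

$$
\operatorname{Re}z^{1+\delta}\ge c(1+|w|)^{1+\delta}\quad\text{on }X .
$$

For each $\beta>0$, the function $\Psi-\beta\operatorname{Re}z^{1+\delta}$ tends to $-\infty$ at infinity in $X$ and is nonpositive on the boundary. By the maximum principle on analytic curves, it is nonpositive on $X$. Letting $\beta\to0$ gives $\Psi(i,i)\le0$. Taking the supremum over $\xi$ and $\omega$ gives $h(\eta_1+\eta_2)\le h(\eta_1)+h(\eta_2)$.

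A finite sublinear function is the support function of a compact convex set. This proves (ii).

**Step 4: sufficiency.** If $P=P_m$, then (5) holds for $K(y,u)$ by the definition of $h$. For general $P$, we show that

$$
\operatorname{dist}\big((k,\omega),Z(P_m)\big)\le C(1+|\eta|)^{1-1/m}\quad\text{on } Z(P). \tag{15}
$$

Since $\phi$ and $h$ are Lipschitz, this gives $\phi\le h(\eta)+\delta|\eta|+C_\delta$ on $Z(P)$ for every $\delta>0$. Theorem 1 then completes (i) and (iii).

Svensson's theorem [S69] states that a hyperbolic $P$ satisfies

$$
|P(\zeta)|\le C\sum_\alpha|\partial^\alpha P_m(\zeta)|\quad\text{for real }\zeta .
$$

Applying this at $\zeta,2\zeta,\dots,(m+1)\zeta$ gives the same bound for each homogeneous part of $P$. After scaling, $R=P-P_m$ therefore satisfies

$$
|R(\zeta)|\le C\tau^{-1}\max_{|w|\le\tau}|P_m(\zeta+w)|\qquad(\zeta\text{ real},\ \tau\ge1).
$$

Let $z=(k,\omega)\in Z(P)$, $\zeta=\operatorname{Re}z$ and $\tau=\tau_0+|\eta|$, with $\tau_0$ a large constant. Let $d$ be the distance from $z$ to the zeros of $P_m$ in $\mathbb C^{n+1}$. We may assume $d>0$. The maxima of a polynomial of degree at most $m$ over concentric real and complex balls of the same radius are comparable. Together with (11), this gives

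$$
|P_m(z)|=|R(z)|\le C\tau^{-1}\max_{|w|\le2\tau}|P_m(\zeta+w)|\le C\tau^{-1}(1+3\tau/d)^m|P_m(z)| .
$$

If $\tau_0$ is large enough, it follows that $d\le C\tau^{1-1/m}$. It remains to find a nearby zero whose frequency is real and nonnegative.

Suppose first that $|k|\le2C_0\omega$ and $\omega\ge2d$. Multiply a nearest zero $(k^*,\omega^*)$ by $\omega/\omega^*$. This gives a point of $Z(P_m)$ within $Cd$ of $z$.

Otherwise $|z|\le C\tau$, by (12) and the bound on $d$. Then $|P_m(z)|=|R(z)|\le C\tau^{m-1}$. The polynomial $l\mapsto P_m(k+le_1,\omega)$ has leading coefficient $P_m(e_1,0)\ne0$, so it has a root with $|l|\le C\tau^{1-1/m}$. This proves (15). ∎

### Proof of Theorem 3 and Corollary 1

On a large circle, (7) reads

$$
\Omega=e^{k\cdot y}-\frac{P(k,\omega)}{2\pi i}\oint\frac{e^{(k+s\nu)\cdot y}\,ds}{sP(k+s\nu,\omega)} .
$$

The integral is entire in $k$, which gives (S2).

The polynomial $s\mapsto P(k+s\nu,\omega)$ has leading coefficient $P_m(\nu,0)\ne0$. Its roots $s_1,\dots,s_m$ are therefore $O(1+|k|+\omega)$. Formula (7) is Hermite's formula for the value at $s=0$ of the polynomial that interpolates $f(s)=e^{(k+s\nu)\cdot y}$ at these roots. In Newton's form,

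$$
\Omega=\sum_{j=1}^m f[s_1,\dots,s_j]\prod_{i<j}(-s_i).
$$

Each divided difference is an integral of a derivative of $f$ over the convex hull of the nodes. Since $\log|f|$ is affine, it is bounded by $C\max_i|f(s_i)|$. Now apply (5) at the points $(k+s_i\nu,\omega)$. Because $K\subset\nu^\perp$, we have $H_K(\eta+\operatorname{Im}s_i\,\nu)=H_K(\eta)$. This gives (S1), and with it the support.

On every line parallel to $\nu$, $\Omega$ is a polynomial of degree less than $m$. In the scalar case, the difference of two sources with this property is divisible by $P$, so it vanishes for almost every $\omega$.

For the corollary, $\sigma(y)=a$. When $u\geq a$, inequality (13) with $s=\omega$ gives (5) for $K=\mathcal D_I(y)$. The case of equality in (13) shows that $h=h_I$. Finally, (7) with $\nu=y/a$ is the linear interpolant of $e^{al}$ at $l=\pm i\gamma$, which gives (1). ∎

### Proof of Theorem 4

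We may assume $P=P_m$. The statements are covariant under real linear changes of coordinates, and (C) clearly implies (A).

**(A) implies (B).** A symmetric convex set with empty interior lies in a hyperplane $\nu^\perp$. Then $h$ vanishes on $\mathbb R\nu$, so for real $\xi$,

$$
(\xi+l\nu,\omega)\in Z(P)\ \Longrightarrow\ (\xi+\operatorname{Re}l\ \nu)\cdot y\le\omega u. \tag{16}
$$

Taking $\omega=0$ and $\xi=y$ shows that $\nu\cdot y\ne0$.

Put $p_0=P(\cdot,0)$, and let $0\neq\xi\perp y$. By (16) and the symmetry $(\xi,l)\to(-\xi,-l)$, the real polynomial $p_0(\xi+l\nu)$ has only imaginary roots. Hence it is even in $l$. So $p_0$ is invariant under the reflection that fixes $y^\perp$ and reverses $\nu$.

Since $p_0$ is definite, its linear symmetries form a compact group. Choose coordinates in which this group is orthogonal. Then $\nu$ is parallel to $y$, and

$$
p_0\big(k-2(k\cdot y)y/y^2\big)=p_0(k)
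$$

for an open set of $y$. This identity is rational in $y$, so it holds for all $y\neq 0$. Thus $p_0$ is a multiple of $(k^2)^r$.

Now take $y$ in the open set, $\nu=y/|y|$, and a real unit vector $v\perp\nu$. Let $l_j(\omega)$ be the roots of $P(v+l\nu,\omega)$. At $\omega=0$ they are $\pm i$, each $r$ times. For real $\omega$, (16) and homogeneity give

$$
\operatorname{sgn}(\omega)\operatorname{Re}l_j\le C|\omega| .
$$

The sum of the roots is linear in $\omega$, so in fact $|\operatorname{Re}l_j|\le C|\omega|$.

Suppose a Puiseux expansion begins $l_j=i+\kappa\omega^\alpha+\cdots$ with $\kappa\ne0$ and $0<\alpha<1$. Evaluating at $\arg\omega=0$ and $\arg\omega=\pi$ shows that $\kappa$ and $\kappa e^{i\pi\alpha}$ are both imaginary, which is impossible. So $r$ of the roots are $i+O(\omega)$, and $P(v+l\nu,\omega)$ vanishes to order $r$ at $(l,\omega)=(i,0)$.

Write $P=\sum_j\omega^jq_j(k)$. For $j<r$, we have shown that $q_j(v+l\nu)$ vanishes to order at least $r-j$ at $l=i$. If $q_j\not\equiv 0$, write $q_j=(k^2)^sR$ with $R$ not divisible by $k^2$. The positive multiples of the admissible vectors $v+i\nu$ fill a relatively open subset of the cone $k^2=0$, and this subset meets every irreducible component. (For $n=2$, use both signs of $v$.) So $R(v+i\nu)\ne0$ for some choice. Since $(v+l\nu)^2=1+l^2$ has a simple zero at $l=i$, we get $s\ge r-j$.

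Thus for $j<r$, we have $q_j=(k^2)^{r-j}R_j$ with $R_j$ a form of degree $j$, and

$$
\omega^jq_j=(k^2)^{r-j}R_j(\omega k)\quad(j<r),\qquad
\omega^jq_j=(\omega^2)^{j-r}q_j(\omega k)\quad(j\ge r).
$$

This is (B).

**(B) implies (C).** Take $Q=I$, so that $P=\Gamma(k^2,\omega k,\omega^2)$ with $\Gamma$ a form of degree $r$. The zeros with $\omega=0$ satisfy $k^2=0$ and contribute exactly $|\eta\wedge y|$ to (6). By homogeneity, it remains to show that

$$
P(k,1)=0\ \Longrightarrow\ \xi\cdot y\le\sigma(y)+|\eta\wedge y| .
$$

This is clear if $\eta=0$. If $\eta\neq0$, then $\xi$ and $\eta$ are independent, since otherwise $P(\eta,\cdot)$ would have a nonreal root. Let $\Pi$ be the plane they span. There is a unique $z_0\in\Pi$ with $2z_0\cdot k=k^2$. If $z_0=0$, the claim follows from (13).

Otherwise, $k$ is a nonreal point of the complexification of the circle

$$
\mathcal C=\{z\in\Pi:\ z^2=2z_0\cdot z\},
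$$

which passes through the origin. On the complexified circle, $P(z,1)=\Gamma(2z_0\cdot z,z,1)$ has degree at most $r$ in $z$. In the parameter $e^{i\theta}$, it is therefore a Laurent polynomial with exponents between $-r$ and $r$. It does not vanish at $z=0$, so it has at most $2r$ zeros.

Suppose that $\lambda_1(z_1)>1$ at some $z_1\in\mathcal C$. On each of the two arcs from $0$ to $z_1$, each of the continuous functions $\lambda_1,\dots,\lambda_r$ takes the value $1$. By Lemma 2(a), this gives $2r$ real zeros counted with multiplicity. Since $k$ is a further zero, we have a contradiction.

So $\lambda_1\le1$ on $\mathcal C$, and hence $z\cdot y\le\sigma(y)\lambda_1(z)\le\sigma(y)$ there. If $y'$ is the projection of $y$ on $\Pi$, this says that

$$
z_0\cdot y+|z_0||y'|\le\sigma(y).
$$

Since $(k-z_0)^2=|z_0|^2$, inequality (13) applied in $\Pi$ gives

$$
(\xi-z_0)\cdot y\le|z_0||y'|+|\eta\wedge y'|\le|z_0||y'|+|\eta\wedge y| .
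$$

Adding the last two inequalities proves the claim. ∎

### Proof of Theorem 5

Let $\mathcal B$ be the transpose of the exponent in (10). Then $\mathcal B=\mathcal B_0(k)+\omega\mathcal M$, where

$$
\mathcal B_0(k)\begin{pmatrix}\mathbf E\\ \mathbf H\end{pmatrix}=\begin{pmatrix}k(y\cdot\mathbf E)-\varepsilon^{-1}y\,(k\cdot\varepsilon\mathbf E)\\ k(y\cdot\mathbf H)-\mu^{-1}y\,(k\cdot\mu\mathbf H)\end{pmatrix},\qquad
\mathcal M\begin{pmatrix}\mathbf E\\ \mathbf H\end{pmatrix}=\begin{pmatrix}-y\times\mu\mathbf H\\ y\times\varepsilon\mathbf E\end{pmatrix}.
$$

*Condition (S2).* For arbitrary $(\mathbf E,\mathbf H)$, put $(\mathbf f,\mathbf g)=L(\mathbf E,\mathbf H)$. Then

$$
k\times\mathbf E=\mathbf g+\omega\mu\mathbf H,\qquad k\times\mathbf H=-\mathbf f-\omega\varepsilon\mathbf E .
$$

Consequently $\omega\,k\cdot\varepsilon\mathbf E=-k\cdot\mathbf f$ and $\omega\,k\cdot\mu\mathbf H=-k\cdot\mathbf g$. Using $(k\cdot y)v=k(y\cdot v)-y\times(k\times v)$, we obtain

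$$
(k\cdot y-\mathcal B)\begin{pmatrix}\mathbf E\\ \mathbf H\end{pmatrix}=\begin{pmatrix}-y\times\mathbf g-\varepsilon^{-1}y\,(k\cdot\mathbf f)/\omega\\ y\times\mathbf f-\mu^{-1}y\,(k\cdot\mathbf g)/\omega\end{pmatrix}.
$$

So $k\cdot y-\mathcal B=RL$ with $R$ polynomial in $k$. Since $L=L^T$, transposition gives $k\cdot y-\mathcal B^T=LR^T$. The difference $e^{\mathcal B^T}-e^{k\cdot y}I$ equals $\mathcal B^T-k\cdot y$ times an entire matrix. This proves (S2).

*Condition (S1).* We use the energy inner product $\bar{\mathbf E}\cdot\varepsilon\mathbf E'+\bar{\mathbf H}\cdot\mu\mathbf H'$. As in the Weyl functional calculus [A69], we bound the exponential by the Hermitian part of its exponent.

In this inner product, $\mathcal M$ is self-adjoint and $\mathcal B_0(v)$ is skew-adjoint for real $v$. So the Hermitian part of $\mathcal B$ is $i\mathcal B_0(\eta)+\omega\mathcal M$. Conjugation by $\varepsilon^{1/2}$ turns the first block of $\mathcal B_0(\eta)$ into $pq^T-qp^T$, with $p=\varepsilon^{1/2}\eta$ and $q=\varepsilon^{-1/2}y$. Its norm is $|p\wedge q|=h_\varepsilon(\eta)$. Likewise, the second block has norm $h_\mu(\eta)$. If $s$ is the largest eigenvalue of $\mathcal M$, then

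$$
\|e^{\mathcal B}\|\le\exp\big(\max\{h_\varepsilon(\eta),h_\mu(\eta)\}+\omega s\big). \tag{17}
$$

Hence for $u\ge s$, formula (10) is a source carried by the right side of (9). Theorem 2(i) now gives $s\ge\sigma(y)>0$.

*The threshold.* Take a real eigenvector $(\mathbf E,\mathbf H)$ for $s$, and put $\mathbf D=\varepsilon\mathbf E$ and $\mathbf B=\mu\mathbf H$. Then $s\mathbf E=\mathbf B\times y$ and $s\mathbf H=y\times\mathbf D$. It follows that $\mathbf E\cdot\mathbf B=\mathbf H\cdot\mathbf D=0$ and

$$
w:=\mathbf D\cdot\mathbf E=\mathbf B\cdot\mathbf H=y\cdot(\mathbf D\times\mathbf B)/s>0 .
$$

The real vector $\xi=\mathbf D\times\mathbf B/w$ satisfies $\xi\times\mathbf E=\mathbf B$, $\ \xi\times\mathbf H=-\mathbf D$ and $\xi\cdot y=s$. So $\xi\in\Sigma$, and $s\le\sigma(y)$. Thus $s=\sigma(y)$. Eliminating $\mathbf H$ from the eigenvalue equation gives the stated formula for $\sigma(y)^2$.

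*Minimality.* The zeros with $\omega=0$ form the cones $k\cdot\varepsilon k=0$ and $k\cdot\mu k=0$. By the case of equality in (13), they give $h\ge\max\{h_\varepsilon,h_\mu\}$. The reverse inequality follows from (17) and Theorem 2(iii). This proves (9). ∎

## 7 Conclusions

In a propagative medium, the real plane waves decide whether a complex event has a real source, and the complex plane waves decide how large it must be. The flat disk of [K03] occurs for all beam directions only in the media of Theorem 4. In a crystal it splits into two disks, one electric and one magnetic.

Three limitations remain.

- The bare source is given in closed form only when it is flat or the medium is a crystal. Otherwise it comes from a least-norm problem.
- Minimality concerns convex hulls. Nonconvex supports are not classified.
- The coefficients are constant. Inhomogeneous media are not treated.
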